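\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\oo}{\mathbf 0}
\newcommand{\diam}{\operatorname{diam}}

\title[A short construction of a transitive dendrite map]
{A short construction of a transitive dendrite map
with infinite decomposition ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v Spitalsk\'y constructed a transitive dendrite map with infinite
decomposition ideal, a unique periodic point, positive entropy and several
further properties. We give a short proof of his full theorem. The dendrite
is the closure of an explicit subset of the Hilbert cube, and the map is the
restriction of a linear map. On a dense set of end points it acts as the
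product of the dyadic adding machine and the binary shift. Every other point
is eventually mapped to the origin.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{dendrite} is a locally connected metric continuum containing no
simple closed curve. An \emph{end point} is a point that has arbitrarily
small open neighbourhoods with one-point boundary. A metric $d$ is
\emph{convex} if any two points $p,q$ have a midpoint, that is, a point at
distance $d(p,q)/2$ from both.

Let $f$ be a continuous self-map of a compact metric space $X$. It is
\emph{transitive} if for all non-empty open $U,U'$ there is $n\ge1$ with
$f^n(U)\cap U'\neq\emptyset$. A \emph{transitive point} is a point with
dense orbit. The map is \emph{almost open} if the image of every non-empty
open set has non-empty interior. Following Banks \cite{Banks}, a
\emph{regular periodic decomposition} of length $m$ is a cover
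$(D_j)_{j\in\Z/m\Z}$ of $X$ by closures of open sets such that
$f(D_j)\subseteq D_{j+1}$ and $D_i\cap D_j$ is nowhere dense for $i\ne j$.
The set of all possible lengths is the \emph{decomposition ideal}. The map
is \emph{relatively totally transitive} if, for some such decomposition, all
iterates of each $f^m|_{D_j}$ are transitive. Measures are Borel probability
measures.

\begin{theorem}
There are a dendrite $X$ and a continuous map $f\colon X\to X$ such that
\begin{enumerate}
\item[(a)] $f$ is transitive, and all transitive points are end points of $X$;
\item[(b)] $f$ has infinite decomposition ideal and is not relatively
totally transitive;
\item[(c)] $f$ has a unique periodic point, which is a fixed point;
\item[(d)] $f$ is almost open but not open;
\item[(e)] for every non-atomic invariant measure $\mu$, the system
$(X,f,\mu)$ is a measure-theoretic extension of the dyadic adding machine;
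\item[(f)] for every $L>1$ there is a compatible convex metric on $X$ in
which $f$ has Lipschitz constant at most $L$;
\item[(g)] $f$ has positive topological entropy.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
This theorem is due to \v Spitalsk\'y \cite[Theorem~1]{Sp}. Transitive tree
maps have finite decomposition ideal and dense periodic points, by a theorem
of Blokh \cite{Blokh}. Dirb\'ak, Snoha and \v Spitalsk\'y \cite{DSS} showed
that the same holds on every dendrite with a free arc. Hoehn and Mouron
\cite{HM} constructed a weakly mixing dendrite map that is not mixing.
Acosta, Hern\'andez-Guti\'errez, Naghmouchi and Oprocha \cite{AHNO} showed
that it has a unique periodic point, and Byszewski, Falniowski and Kwietniak
\cite{BFK} found a version with zero entropy. These weakly mixing maps do not
satisfy (b).

The only earlier proof of the theorem that I know is the original one. It
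builds two families of auxiliary index maps by induction and uses them to
define a map, level by level, on the universal dendrite of order three.
Continuity is checked separately, and transitivity takes six lemmas about an
induced map on words of dyadic rationals. A metric is then built by another
induction, and finally a subdendrite is collapsed to a point.

\subsection*{What is new}
The contribution of this note is a new example with a much shorter proof. We
start from a symbolic system whose dynamics is evident and compactify it to a
dendrite. The space, the map and the metrics are each given by one formula,
namely \eqref{eq:X}, \eqref{eq:f} and \eqref{eq:d}. No index maps or
quotients are needed. We also get slightly more than \cite{Sp}.
\begin{itemize}
\item One map satisfies (f) for all $L>1$. In the proof in \cite{Sp}, the map
is chosen after $L$.
\item On a dense $G_\delta$ set, $f$ is conjugate to the explicit product map
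$T$ defined below. Every other point is eventually mapped to the fixed point.
\item The entropy is exactly $\log 2$ (Remark~\ref{r:entropy}).
\end{itemize}
Besides elementary facts about topology, measures and entropy, the proof of
the theorem uses one textbook result \cite[Theorem~10.2]{Nadler}: \emph{a
metric continuum is a dendrite if and only if any two of its points are
separated by a third point.}

Two ideas are borrowed. Maps that shift the branches of a dendrite and
eventually collapse each of them to a fixed point appear in \cite{KKM},
\cite{HM}, \cite[Section~5]{AHNO} and \cite[Section~4]{MMV}. Realising a tree
in $\ell^1$, with a new coordinate for each new branch, is a device used by
Aldous \cite{Aldous}.

\section{The construction}\label{s:constr}

Let $\N=\{1,2,\dots\}$ and let $\Z_2$ be the group of $2$-adic integers. The
dyadic adding machine is the map $z\mapsto z+1$ on $\Z_2$, with Haar measure.
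Let $\Sigma\subseteq\{0,1\}^{\N}$ be the set of sequences with infinitely
many $1$s, and let $\sigma$ be the left shift. Put
\[
E=\Z_2\times\Sigma,\qquad T\colon E\to E,\qquad T(z,x)=(z+1,\sigma x).
\]
A \emph{cylinder of level} $n\geq1$ is a set
\[
C(j,w)=\{(z,x)\in E:\ z\equiv j \bmod 2^n,\ \ x_1\dots x_n=w\},
\]
where $j\in\Z$ and $w$ is a binary word of length $n$ \emph{that ends in}
$1$. Let $V$ be the countable set of all cylinders, and write $|v|$ for the
level of $v\in V$. The following facts are immediate.
\begin{enumerate}
\item[(C1)] Each level consists of finitely many pairwise disjoint cylinders.
If $|u|<|v|$, then $v\subsetneq u$ or $u\cap v=\emptyset$.
\item[(C2)] Each point of $E$ lies in infinitely many cylinders, and these
form a neighbourhood base at that point. The cylinders of any infinite chain
$v_1\supsetneq v_2\supsetneq\cdots$ have a common point.
\item[(C3)] If $v=C(j,w)$ has level $n$, then $T^{-1}(v)$ is the disjoint
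union of four cylinders of level $n+1$, namely $C(j-1+2^n b,\,cw)$ with
$b,c\in\{0,1\}$.
\end{enumerate}
Write $u\to v$ if $u$ is one of the four cylinders in (C3).

Enumerate the rationals in $(0,1)$ as $t_1,t_2,\dots$. For $x\in\Sigma$ put
$\tau(x)=t_m$, where $m$ is the position of the first $1$ in $x$. Give $\R^V$
the product topology. Define $\Phi\colon E\to[0,1]^V$ and the compact
metrizable space $X$ by
\begin{equation}\label{eq:X}
\Phi(z,x)_v=\begin{cases}
\tau(\sigma^{|v|}x)&\text{if }(z,x)\in v,\\
0&\text{otherwise,}
\end{cases}
\qquad\qquad X=\overline{\Phi(E)}.
\end{equation}
Define a continuous linear map $f\colon\R^V\to\R^V$ by
\begin{equation}\label{eq:f}
f(p)_v=\sum_{u\to v}p_u .
\end{equation}
Then $f\circ\Phi=\Phi\circ T$. Indeed, by (C3), the $v$-coordinate of either
side at $(z,x)$ is $\tau(\sigma^{|v|+1}x)$ if $T(z,x)\in v$, and is $0$
otherwise. Hence $f(X)\subseteq X$. From now on $f$ denotes the restriction
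to $X$. This is the system of the theorem.

\section{The space $X$}\label{s:space}

We shall see that $X$ consists of a tree of segments, one for each cylinder,
together with the set $\Phi(E)$ of limits of its infinite branches.

For $v\in V$ let $U_v=\{p\in X:p_v>0\}$. This set is open in $X$, and
$\Phi^{-1}(U_v)=v$. Since $\Phi(E)$ is dense in $X$,
\begin{equation}\label{eq:dense}
\Phi(v)\text{ is dense in }U_v,\qquad\text{and}\qquad
U_u\cap U_v=\emptyset\ \text{ whenever }\ u\cap v=\emptyset .
\end{equation}
So, by (C1), the \emph{support} $\{v:p_v>0\}$ of a point $p\in X$ is a chain
under inclusion, with at most one member of each level.

If $u\neq v$ and $|u|\le|v|$, then the function $\xi\mapsto\Phi(\xi)_u$ is a
rational constant on $v$. Indeed, it is $0$ if $u\cap v=\emptyset$. Otherwise
$|u|<|v|$, and the word defining $v$, which ends in $1$, determines the
position of the first $1$ after place $|u|$. Call this constant $a^v_u$, and
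let all remaining coordinates of $a^v\in\R^V$ be $0$. Thus $a^v$ vanishes on
all levels $\ge|v|$. By \eqref{eq:dense},
\begin{equation}\label{eq:key}
p_u=a^v_u\in\mathbb Q\qquad
\text{whenever } p\in U_v,\ u\ne v\text{ and }|u|\le|v|.
\end{equation}

For $L>1$ and $p,q\in X$ put
\begin{equation}\label{eq:d}
d_L(p,q)=\sum_{v\in V}L^{-|v|}\,|p_v-q_v| .
\end{equation}
Level $n$ contributes at most $2L^{-n}$, so the series converges uniformly.
Hence $d_L$ is a continuous metric on the compact space $X$, and therefore a
compatible one. By \eqref{eq:key},
\[
\diam U_v\le 2\sum_{n\ge|v|}L^{-n}\longrightarrow0\qquad\text{as }|v|\to\infty .
\]
So, for $\xi\in E$, the sets $U_v$ with $v\ni\xi$ form a neighbourhood base
at $\Phi(\xi)$. Together with (C2) and $\Phi^{-1}(U_v)=v$, this shows that
\emph{$\Phi$ is a homeomorphism onto its image}. Since this image is dense,
it also follows that
\begin{equation}\label{eq:base}
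\text{every non-empty open subset of $X$ contains some $\overline{U_v}$.}
\end{equation}

Let $\oo$ be the origin of $\R^V$, let $e^v$ be the unit vector of the
coordinate $v$, and let
\[
I_v=\{a^v+se^v:0\le s\le1\},\qquad S=\bigcup_{v\in V}I_v .
\]
Note that $\oo\in S$, because $a^v=\oo$ when $|v|=1$. By \eqref{eq:key},
\begin{equation}\label{eq:last}
\text{if $v$ has the highest level in the support of $p\in X$, then }
p=a^v+p_ve^v\in I_v .
\end{equation}

\begin{lemma}\label{l:points}
$X$ is the disjoint union of $S$ and $\Phi(E)$, and $S$ is dense in $X$.
\end{lemma}

\begin{proof}
Let $v=C(j,w)$ and $s\in[0,1]$. The point $\Phi(j,w0^{m-1}111\dots)$ agrees
with $a^v+t_me^v$ on all levels below $|v|+m$. Letting $m\to\infty$ along a
sequence with $t_m\to s$ gives $a^v+se^v\in X$. Thus $S\subseteq X$. As
$a^v+e^v\in U_v$, the set $S$ is dense by \eqref{eq:base}.

Points of $S$ have finite support and points of $\Phi(E)$ have infinite
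support, so the two sets are disjoint. If $p\in X$ has finite support, then
$p=\oo$ or \eqref{eq:last} applies, so $p\in S$. Otherwise the support is an
infinite chain $v_1\supsetneq v_2\supsetneq\cdots$, which has a common point
$\xi$ by (C2). Both $p$ and $\Phi(\xi)$ lie in every $U_{v_k}$, and
$\diam U_{v_k}\to0$, so $p=\Phi(\xi)$.
\end{proof}

\begin{lemma}\label{l:dendrite}
Each $d_L$ is convex, $X$ is a dendrite, and every point of $\Phi(E)$ is an
end point.
\end{lemma}

\begin{proof}
Build $S$ from $\{\oo\}$ by adding the segments $I_v$ one at a time, in order
of non-decreasing level. Let $Y$ be the set obtained just before $I_v$ is
added. The point $a^v\in X$ vanishes on levels $\ge|v|$, so $a^v\in Y$ by
\eqref{eq:last}. Every $y\in Y$ has $y_v=0$, so
\[
d_L(y,a^v+se^v)=d_L(y,a^v)+sL^{-|v|}.
\]
Thus a geodesic (an isometric copy of an interval) from $y$ to $a^v$ remains
a geodesic when it is continued along $I_v$. By induction, any two points of
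$S$ are joined by a geodesic in $S$. Hence $X=\overline S$ is connected. To
find a midpoint of $p,q\in X$, approximate them by points of $S$ and take a
limit point of the corresponding midpoints. So $d_L$ is convex.

Now let $v\in V$ and let $s\in(0,1)$ be irrational. If $p\in X$ and $p_v=s$,
then the support of $p$ has no member of level greater than $|v|$, since
otherwise \eqref{eq:key} would make $p_v$ rational. So $p=a^v+se^v$ by
\eqref{eq:last}. Removing this one point therefore splits $X$ into the
disjoint open sets $\{p:p_v<s\}$ and $\{p:p_v>s\}$. Two distinct points of
$X$ differ in some coordinate $v$, and we can choose $s$ strictly between the
two values. So they are separated by a third point, and $X$ is a dendrite.

Finally, let $\xi\in v$ and choose an irrational $s$ with
$0<s<\Phi(\xi)_v$. Then $\{p:p_v>s\}\subseteq U_v$ is an open neighbourhood
of $\Phi(\xi)$ whose boundary is the single point $a^v+se^v$. As $U_v$ can be
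taken arbitrarily small, $\Phi(\xi)$ is an end point.
\end{proof}

\section{Proof of the theorem}

By \eqref{eq:f}, $f$ lowers the highest level of a finite support by at least
one, so $f^{|v|}(I_v)=\{\oo\}$. Also $f(\oo)=\oo$ and
$f\circ\Phi=\Phi\circ T$. With Lemma~\ref{l:points} this describes the whole
dynamics:
\begin{equation}\label{eq:dyn}
S=\bigcup_{n\ge0}f^{-n}(\oo),\qquad\text{and}\qquad
\Phi\text{ conjugates $T$ to }f|_{X\setminus S}.
\end{equation}

\medskip\noindent\textbf{(a)}
Given cylinders $u=C(i,w)$ and $v=C(j,w')$, choose $n\ge|u|$ with
$i+n\equiv j \bmod 2^{|v|}$. The point $\xi=(i,\,w0^{n-|u|}w'111\dots)$ lies
in $u$, and $T^n\xi\in v$. So $f^n(U_u)$ meets $U_v$, and $f$ is transitive
by \eqref{eq:base}. Points of $S$ have finite orbits. Hence every transitive
point lies in $\Phi(E)$ and is an end point by Lemma~\ref{l:dendrite}.

\medskip\noindent\textbf{(b)}
Fix $k\ge1$. For $j\in\Z/2^k\Z$ put
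\[
E_j=\{(z,x)\in E:z\equiv j\bmod 2^k\},\qquad
W_j=\bigcup_{v\subseteq E_j}U_v,\qquad D_j=\overline{W_j}.
\]
Each $E_j$ is a union of cylinders, by (C2). So \eqref{eq:dense} shows that
the open sets $W_j$ are pairwise disjoint and that
$D_j=\overline{\Phi(E_j)}$. Hence the sets $D_j$ cover $X$ and
$f(D_j)\subseteq D_{j+1}$. For $i\ne j$ we have $D_i\cap W_j=\emptyset$, so
$D_i\cap D_j$ lies in the nowhere dense set $\partial W_j$. Thus the
decomposition ideal contains every $2^k$.

Next let $D$ be a member of any regular periodic decomposition, of length $m$
say. It contains some $U_v$. Take $k=|v|+1$. Then $v$ meets two different
sets $E_i,E_j$, so $D$ meets both $W_i$ and $W_j$. But $f^{m2^k}$ maps $D_i$
into itself, and $D_i\cap W_j=\emptyset$. So $f^{m2^k}|_D$ is not transitive,
and $f$ is not relatively totally transitive.

\medskip\noindent\textbf{(c)}
The adding machine has no periodic points, so $T$ has none. By
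\eqref{eq:dyn}, the fixed point $\oo$ is the only periodic point of $f$.

\medskip\noindent\textbf{(d)}
If $v=C(j,w_1\dots w_n)$, then $T(v)$ contains the cylinder
$v'=C(j+1,w_2\dots w_n1)$. So the compact set $f(\overline{U_v})$ contains
$\Phi(v')$, and hence contains $U_{v'}$ by \eqref{eq:dense}. By
\eqref{eq:base}, $f$ is almost open.

Now take $k=1$ in (b), and let $v=C(0,1)$. The points $se^v$ with $0<s\le1$
lie in $W_0$ and are mapped to $\oo$. Since $f(W_0)\subseteq D_1$ is disjoint
from $W_0$, the set $f(W_0)$ contains $\oo$ but none of these points. They
tend to $\oo$ as $s\to0$, so $f(W_0)$ is not open.

\medskip\noindent\textbf{(e)}
If $\mu$ is invariant and non-atomic, then $\mu(f^{-n}(\oo))=\mu(\{\oo\})=0$
for all $n$. So the invariant $G_\delta$ set $X\setminus S=\Phi(E)$ has full
measure. On this set the continuous map $\pi(\Phi(z,x))=z$ satisfies
$\pi\circ f=\pi+1$. The measure $\pi_*\mu$ is invariant under
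$z\mapsto z+1$, so it gives mass $2^{-k}$ to each residue class modulo $2^k$
and is Haar measure. Thus $\pi$ is the required factor map.

\medskip\noindent\textbf{(f)}
The metric $d_L$ is compatible and convex. If $u\to v$, then $|v|=|u|-1$ and
$T(u)\subseteq v$, so by (C1) each $u$ has at most one such $v$. Therefore
\[
d_L(f(p),f(q))\le\sum_{v}\sum_{u\to v}L^{1-|u|}\,|p_u-q_u|\le L\,d_L(p,q).
\]

\medskip\noindent\textbf{(g)}
For $r\ge2$ let $\Sigma_r\subseteq\Sigma$ be the compact shift-invariant set
of sequences without $r$ consecutive zeros. It contains every sequence with a
$1$ in each $r$th place, so it has at least $2^{(r-1)n}$ words of length
$rn$. The system $(\Sigma_r,\sigma)$ is a factor of the restriction of $f$ to
the compact invariant set $\Phi(\Z_2\times\Sigma_r)$. Hence
$h(f)\ge(1-1/r)\log2>0$. This completes the proof of the theorem. \qed

\section{Two remarks}

Neither remark is needed for the theorem.

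\begin{remark}\label{r:entropy}
We have $h(f)=\log2$. Letting $r\to\infty$ in (g) gives the lower bound. For
the upper bound we use the variational principle \cite[Section~8.2]{Walters}:
the topological entropy of a continuous map of a compact metric space is the
supremum of the entropies of its ergodic measures. Let $\mu$ be ergodic for
$f$. By \eqref{eq:dyn}, $f^{-1}(S)=S$ and $\mu(S)=\mu(\{\oo\})$. So either
$\mu$ is the point mass at $\oo$, or $\mu(\Phi(E))=1$. In the second case
$\Phi$ identifies $\mu$ with an ergodic measure of the product of the adding
machine and the full binary shift. That product has topological entropy
$\log 2$.
\end{remark}

\begin{remark}
The adding machine can be replaced by any continuous map $R$ of a Cantor set
$Z$. Choose finite partitions $P_n$ of $Z$ into non-empty clopen sets, with
mesh tending to $0$, such that $P_{n+1}$ refines both $P_n$ and $R^{-1}P_n$.
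Put $E=Z\times\Sigma$ and $T=R\times\sigma$, and define cylinders using
members of $P_n$ in place of residue classes modulo $2^n$. Then (C1)--(C3)
hold, with finitely many cylinders in place of four.
Sections~\ref{s:constr} and~\ref{s:space} use nothing else about $\Z_2$; in
Lemma~\ref{l:points}, take for $j$ any point of the relevant member of $P_n$.
So we again obtain a dendrite map satisfying \eqref{eq:dyn}, with $\Phi(E)$
dense.

For example, let $R$ be the product over $r\ge1$ of the shifts on
\[
Y_r=\{y\in\{0,1,2\}^{\N}:y_i\ne y_{i+r}\text{ for all }i\}.
\]
Any two words of $Y_r$ can be joined across any gap of length at least $r$,
so $Y_r$ is topologically mixing. Also $\sigma^r$ has no fixed point in
$Y_r$. Hence $R$ and $T$ are mixing and have no periodic points. The
resulting dendrite map is therefore mixing and has exactly one periodic
point. The introduction of the arXiv version of \cite{AHNO} asks whether
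there is a mixing dendrite map without dense periodic points, and this is
such a map.
\end{remark}

\end{document}
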